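\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage{times}
\begin{document}
\begin{titlepage}
\title{Height and extent of the hyperon polarization plateau\\ in chiral quark filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chiral quark filtering has so far given only a semiclassical estimate of $\Lambda$
polarization at large $p_\perp$. We formulate the mechanism for amplitudes, which
requires a production phase, and solve the resulting model. The polarization is obtained
at all $p_\perp$ and to all orders in the spin-dependent shift, with a bound on the
approach to its energy-independent limit. For peripheral production with an exponential
spectrum it rises linearly and reaches a plateau. We calculate the height of the plateau
and the point $p_\perp\propto\ln s$ where it ends. An exact sum rule then gives a
parameter-free inequality among three observables.
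\end{abstract}
\end{titlepage}
\setcounter{page}{2}

\section*{Introduction}
Fifty years after its discovery, the transverse polarization of $\Lambda$ hyperons produced
by unpolarized protons has no accepted explanation. The data follow a simple pattern
\cite{data}. The polarization is negative, grows in magnitude up to $p_\perp\simeq1$ GeV/c
and then stays on a plateau. The height of the plateau increases with $x_F$ and hardly
depends on energy. Measurements at the LHC are compatible with this pattern \cite{lhc}.

Collinear perturbative QCD gives a very small effect at leading twist and a decreasing
one at twist three \cite{pqcd}. Polarizing fragmentation functions can be fitted to the
data \cite{ans}, but they also lead to a decrease at large $p_\perp$. Combined with gluon
saturation they give a peak and no plateau \cite{bd}. Semiclassical string and
recombination models account for the sign and the main trends \cite{semi}.

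Troshin and Tyurin \cite{tt} proposed a mechanism based on the transition
$U_\uparrow\to K^++S_\downarrow$ of a constituent quark. The spin flip shifts the impact
parameter of the hyperon by $\pm r$, so the two spin states are produced at different rates.
Associating large $p_\perp$ with small impact parameters, they estimated
\begin{equation}\label{old}
P_\Lambda\propto-x_F\,r\,M/\zeta ,
\end{equation}
where $\zeta/M$ is the range of the hadron interaction. Later work on the mechanism
\cite{tt2,tt3} uses the same correspondence. It does not give the $p_\perp$-dependence,
and it does not control the coefficient or the range of validity of (\ref{old}).

Several ideas needed to go further are known. Voloshin \cite{vol} pointed out that
polarization relative to the collision plane is observed only through the correlation of that
plane with the production plane. Liu and Tu \cite{liu} have recently used the converse
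effect. Burkardt \cite{bur} explained how a final-state deflection turns a spatial asymmetry
into a momentum asymmetry. Ryskin \cite{rys} related asymmetries to the slope of the spectrum,
to first order in a spin-dependent kick. Absorptive phases in impact parameter space were
calculated for leading neutrons in \cite{kop}. From nuclear diffraction we take the
separation of waves from the two edges of an absorber \cite{ful} and their evaluation by
complex poles \cite{ama}. It is known in that field that the dominance of one edge gives a
large, smooth polarization in two-body scattering \cite{hill}.

Here we use these ideas to solve the inclusive filtering problem. We find the
polarization at every $p_\perp$, Eqs.~(\ref{lim}) and (\ref{err}), and replace (\ref{old}) by
\begin{equation}\label{new}
P_{pl}=-\Gamma\,\tanh(B_*k_0)\,\tanh\frac{x_Fr(M+\Delta m_Q)}{\zeta},
\qquad \frac12\le\Gamma\le1 .
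\end{equation}
Here $\Delta m_Q$ is a mass parameter of \cite{tt}, $B_*$ is the exponential slope of the
unpolarized spectrum, and $\Gamma$ is given explicitly. The radial momentum transfer $k_0$
is tied by a sum rule to a measurable moment of the polarization. The plateau comes from
the edge of the interaction region, and the contribution of small impact parameters
terminates it. These are results within a model, whose assumptions are stated in Section 1.

\section{Spin filtering at the level of amplitudes}
We take from \cite{tt} the generalized reaction matrix $U$, the production profile $I$ and
the filtering rule:
\begin{equation}\label{input}
U=ig(s)e^{-Mb/\zeta},\qquad I(b)\propto e^{-(M+\Delta m_Q)b/\zeta},\qquad
I^{\uparrow,\downarrow}(b)=I(b\pm x_Fr).
\end{equation}
The function $g(s)$ grows as a power of $s$, $M$ is the total mass of the constituent
quarks, and $\Delta m_Q\ge0$ describes the shorter range of the transition $U\to S$.
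The exponential form of $I$ is used for all values of its argument. Unitarity divides each
production amplitude by $1-iU(s,b)$. We write $p\equiv p_\perp$ and
\begin{equation}
m=\frac{x_FM}{\zeta},\qquad \nu=\frac{M+\Delta m_Q}{2M},\qquad
\epsilon=\nu mr>0,\qquad \tau=\tanh2\epsilon .
\end{equation}

Eq.~(\ref{input}) gives $(I^\uparrow-I^\downarrow)/(I^\uparrow+I^\downarrow)=-\tau$ at every $b$.
Selecting a range of $b$ therefore cannot produce any dependence on $p$. At fixed $\bf b$
parity allows only the spin axis ${\bf n}_b=\hat{\bf z}\times\hat{\bf b}$, where $\hat{\bf z}$ is
the beam direction. Thus $-\tau$ is the polarization relative to the collision plane.
Experiments use the axis ${\bf n}_p=\hat{\bf z}\times\hat{\bf p}$, and amplitudes are needed to
connect the two.

The impact parameters of the final particles satisfy ${\bf b}=\sum_ix_i\tilde{\bf b}_i$
\cite{web}. In an inclusive cross-section the unobserved particles have the same
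$\tilde{\bf b}_i$ in the amplitude and in its conjugate. Hence
${\bf b}-{\bf b}'=x_F(\tilde{\bf b}_\Lambda-\tilde{\bf b}'_\Lambda)$. In terms of
$\bm\rho={\bf b}/x_F$, the unnormalized spin density matrix of the hyperon is
\begin{equation}\label{dens}
{\cal D}({\bf p})=\int d^2\rho\,d^2\rho'\,
\frac{e^{-i{\bf p}\cdot(\bm\rho-\bm\rho')}\,{\cal K}(\bm\rho,\bm\rho')}
{[1-iU(s,b)]\,[1-iU(s,b')]^*},
\end{equation}
where $\cal K$ is the product of production vertices summed over unobserved states.
The polarization is $P={\rm tr}(\bm\sigma\cdot{\bf n}_p{\cal D})/{\rm tr}\,{\cal D}$.
Integration over $\bf p$ sets $\bm\rho=\bm\rho'$, so (\ref{input}) fixes the diagonal of $\cal K$.

As for any single-spin effect, a phase is necessary. Suppose that $U$ is imaginary and that
$\cal K$ is a real combination of $1,\sigma_x,\sigma_y,i\sigma_z$, as it is for real profiles
shifted according to the transverse spin. Complex conjugation of (\ref{dens}) shows that
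${\rm tr}(\sigma_{x,y}{\cal D})$ is even in $\bf p$. Rotation through $\pi$ about the beam shows that
it is odd. So $P\equiv0$, and the input (\ref{input}) must be supplemented.

We give the exponential transition form factor a complex slope, that is, a spin-independent
phase $e^{i\eta b}=e^{ik_0\rho}$ with $k_0=x_F\eta$. We also let the hyperon recoil against the
unobserved particles with an intrinsic transverse momentum distribution $w$:
\begin{equation}\label{ker}
\begin{split}
{\cal K}(\bm\rho,\bm\rho')&=V(\bm\rho)V^\dagger(\bm\rho')\int d^2l\,w(l)\,
e^{i{\bf l}\cdot(\bm\rho-\bm\rho')},\\
V(\bm\rho)&=e^{-(\nu m-ik_0)\rho}\,e^{-\epsilon\,\bm\sigma\cdot{\bf n}_b}.
\end{split}
\end{equation}
This kernel is positive, rotationally covariant and has the required diagonal. In optics such
a form is called a Schell-model source \cite{mw}. The function $w$ is positive, decreasing,
continuously differentiable and normalized, with a finite mean and a limiting slope,
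\begin{equation}\label{w}
-w'(l)/w(l)\to B\quad(l\to\infty),\qquad 0\le B<\infty .
\end{equation}
It is otherwise arbitrary. Power-like tails have $B=0$, and the quasi-two-particle
approximation of \cite{tt} is the limit $w\to\delta^2({\bf l})$.
Eqs.~(\ref{input}) and (\ref{dens})--(\ref{w}) define the model. The energy enters through $g$ only.

Put $R=m^{-1}\ln g$ and $a=\nu m-ik_0$. Up to a constant factor the unitarized radial profile is
\begin{equation}
\psi(\rho)=h(\rho-R),\qquad h(y)=\frac{e^{-ay}}{1+e^{-my}} .
\end{equation}
The Fourier transform of $\psi\,e^{-\epsilon\bm\sigma\cdot{\bf n}_b}$ at momentum $\bf k$ has
eigenvalues $2\pi A_\pm$ for spin along $\pm{\bf n}_k$, where
\begin{equation}\label{amp}
A_\pm=F_0\cosh\epsilon\pm iF_1\sinh\epsilon,\qquad
F_n(k)=\int_0^\infty\rho\,d\rho\,J_n(k\rho)\psi(\rho).
\end{equation}
With $\phi$ the angle between $\bf k$ and $\bf p$, we obtain
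\begin{equation}\label{pol}
P(s,p)=\frac{\int d^2k\,w(|{\bf p}-{\bf k}|)\cos\phi\,(|A_+|^2-|A_-|^2)}
{\int d^2k\,w(|{\bf p}-{\bf k}|)\,(|A_+|^2+|A_-|^2)} .
\end{equation}
The denominator is proportional to the unpolarized cross-section.

Let $\langle pP\rangle$ be the average of $pP$ over this cross-section at fixed $x_F$.
To calculate it we use $\int d^2p\,p\cos\phi\,w(|{\bf p}-{\bf k}|)=k$ and
\[
|A_+|^2-|A_-|^2=2\sinh2\epsilon\;{\rm Im}(F_0F_1^*),\qquad
kF_0=-\int_0^\infty\rho\,d\rho\,J_1(k\rho)\psi'(\rho).
\]
The last relation follows by partial integration. Parseval's identity for Hankel transforms gives
\begin{equation}\label{gsum}
\langle pP\rangle=-\tau\,\frac{\int\rho\,d\rho\,{\rm Im}(\psi^*\psi')}{\int\rho\,d\rho\,|\psi|^2}.
\end{equation}
Since ${\rm Im}(\psi'/\psi)=k_0$, we have the sum rule
\begin{equation}\label{sum}
\langle p_\perp P\rangle=-k_0\tanh\frac{x_Fr(M+\Delta m_Q)}{\zeta}.
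\end{equation}
It is exact at every energy and does not depend on $g$ or $w$.

Eq.~(\ref{gsum}) also shows why the phase is assigned to the production vertex. A constant
phase of $U$ would replace $k_0$ in (\ref{sum}) by $k_0-m\langle{\rm Re}\,F_{el}\rangle$, where
$F_{el}=U/(1-iU)$ is averaged with the weight $|\psi|^2$. For $k_0=0$ the moment would then
change sign with the real part of the forward $pp$ amplitude. That happens near a beam energy of
300 GeV \cite{rho}, where the polarization is known to be large.

\section{Polarization at arbitrary transverse momenta}
In the derivations we use units $m=1$, so that $R=\ln g$, and take $g\ge10$. The positive constants
$c,C$, and those implied by $O$, may depend on $\nu,\epsilon,k_0$ and $w$. They do not depend on $g$,
$k$ or $p$. We put $\lambda=g^{\nu-1}$ and $k_1=|k_0|+1$.

The function $\psi$ has poles at $\rho_j=R+i\omega_j$ and $\bar\rho_j$, where $\omega_j=(2j+1)\pi$, $j\ge0$.
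The residues are $e^{-ia\omega_j}$ and $e^{ia\omega_j}$. For $k\ge k_1$ write
$2J_n=H_n^{(1)}+H_n^{(2)}$ and rotate the two integrals to the positive and negative imaginary axes.
The contours can be closed by rectangles whose height is a multiple of $2\pi$. On their outer sides the integrands
decrease as $\exp[-\nu{\rm Re}\,\rho-(k-|k_0|)|{\rm Im}\,\rho|]$, up to a power. Using
$H_n^{(1,2)}(\pm ix)=(2/\pi)i^{\mp(n+1)}K_n(x)$ \cite{nist}, we find $F_n=F_n^p+F_n^c$ with
\begin{align}
F_n^p&=i\pi\sum_{j\ge0}\left[\rho_jH_n^{(1)}(k\rho_j)e^{-ia\omega_j}
-\bar\rho_jH_n^{(2)}(k\bar\rho_j)e^{ia\omega_j}\right],\label{pole}\\
F_0^c&=\frac i\pi\int_0^\infty t\,dt\,K_0(kt)\,[\psi(it)-\psi(-it)],\label{cut0}\\
F_1^c&=\frac 1\pi\int_0^\infty t\,dt\,K_1(kt)\,[\psi(it)+\psi(-it)].\label{cut1}
\end{align}
These formulas are exact for every $\nu>0$. They extend to the spin amplitudes the separation
into poles and a cut that was used in \cite{tt} for the unpolarized cross-section.

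On the imaginary axis $|1+ge^{-\rho}|\ge g-1$. Hence $\psi$ and its first two derivatives are
$O(\lambda e^{|k_0|t})$ there. Taylor's formula and $\int_0^\infty xK_1(x)dx=\pi/2$ give
\begin{equation}\label{core}
F_0^c=O(\lambda k^{-3}),\qquad F_1^c=\frac{\psi(0)}{k^2}+O(\lambda k^{-4}),\qquad
|\psi(0)|=\frac{\lambda g}{1+g}.
\end{equation}

We now assume $\nu<1$, that is, $\Delta m_Q<M$. The case $\nu>1$ is treated in Section 4.
Then $|h(y)|\le e^{-c|y|}$, so production is concentrated on a ring of radius $R$.
The substitution $t=e^{-y}$ gives Euler's integral,
\[
\hat h(k)=\int_{-\infty}^\infty dy\,e^{-iky}h(y)=\frac{\pi}{\sin\pi(a+ik)} .
\]
Thus $|\hat h|^2=2\pi^2W$, where in ordinary units
\begin{equation}\label{W}
W(k)=\frac1{\cosh[B_U(k-k_0)]+\cos(\pi\Delta m_Q/M)},\qquad B_U=\frac{2\pi\zeta}{x_FM}.
\end{equation}
The function $|\hat h(k)|$ is bounded above and below by multiples of $e^{-\pi|k|}$, and
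$|\hat h'|\le C|\hat h|$.

Let $\phi_n=n\pi/2+\pi/4$. In (\ref{pole}) we substitute
\[
H_n^{(1,2)}(z)=\sqrt{\frac2{\pi z}}\,e^{\pm i(z-\phi_n)}[1+O(1/|z|)],\qquad
\sqrt{\rho_j}=\sqrt R\,[1+O(\omega_j/R)].
\]
The leading terms form geometric series,
$\sum_je^{-(k\pm ia)\omega_j}=\pm\hat h(\mp k)/(2\pi i)$. The remainders are controlled by
$\sum_j\omega_je^{-(k-|k_0|)\omega_j}\le Ce^{-\pi k}$. Therefore
\begin{equation}\label{edge}
\sqrt{\frac{2\pi k}{R}}\,F_n^p=e^{-i(kR-\phi_n)}\hat h(k)+e^{i(kR-\phi_n)}\hat h(-k)
+O(e^{-\pi k}/R).
\end{equation}

For $k<k_1$ we use in (\ref{amp}) the estimate
$\sqrt xJ_n(x)=\sqrt{2/\pi}\cos(x-\phi_n)+O(1/(1+x))$, valid for all $x>0$. The region
$\rho<R/2$ contributes an amount exponentially small in $R$. Elsewhere
$\sqrt{\rho/R}=1+O(|\rho-R|/R)$. It follows that (\ref{edge}) holds in this range for the
whole of $F_n$, with the remainder $O(1/(1+kR))$.

Combining the two ranges, we have $\sqrt{2\pi k/R}\,A_\pm=u_\pm+v_\pm$, where
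\begin{equation}\label{u}
u_\pm=e^{\mp\epsilon-i\chi}\hat h(k)+e^{\pm\epsilon+i\chi}\hat h(-k)
+O\!\left(\frac{e^{-\pi k}}{1+R\min(k,1)}\right),\qquad \chi=kR-\frac\pi4 .
\end{equation}
The term $v_\pm$ vanishes for $k<k_1$ and equals
$\sqrt{2\pi k/R}\,(F_0^c\cosh\epsilon\pm iF_1^c\sinh\epsilon)$ otherwise. The two waves in (\ref{u})
come from opposite sides of the ring and carry opposite polarizations.

To insert this into (\ref{pol}), define
\begin{equation}\label{Z}
\begin{split}
\{f\}&=\int_0^\infty dk\int_{-\pi}^{\pi}d\phi\;w(|{\bf p}-{\bf k}|)\,f(k,\phi),\\
Z_0(p)&=\{W(k)+W(-k)\},\qquad Z_1(p)=\{[W(k)-W(-k)]\cos\phi\}.
\end{split}
\end{equation}
By (\ref{w}), $|w'|\le Cw$. So for $k\le1$ the ratio $w(|{\bf p}-{\bf k}|)/w(p)$ is bounded above
and below, and $Z_0\ge c\,w(p)$. The squares of the two waves contribute
$-4\pi^2Z_1\sinh2\epsilon$ to the numerator and $4\pi^2Z_0\cosh2\epsilon$ to the denominator,
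apart from the common factor $R/2\pi$. There are three corrections to each.

The first is the interference term $e^{-2i\chi}\hat h(k)\hat h^*(-k)$. We integrate it by parts
in $k$. The logarithmic derivatives of $w$ and $\hat h$ are bounded, so the result is at most
$C[w(p)+Z_0]/R=O(Z_0/R)$.

The second comes from the remainder in (\ref{u}). It contributes $O(Z_0/R)$ from $k>1$, and
at most $Cw(p)\int_0^1dk/(1+kR)=O(Z_0\ln R/R)$ from $k<1$.

The third comes from $v_\pm$. By (\ref{core}) and the normalization of $w$,
\[
T\equiv\{|v_+|^2+|v_-|^2\}\le C\lambda^2 .
\]
Since $\{|u_\pm|^2\}\le CZ_0$, the cross terms are $O(\sqrt{TZ_0})$ by the Cauchy--Schwarz inequality.

We divide the numerator by the denominator, using $|P|\le1$ when the corrections are not small.
The polarization thus has the energy-independent limit
\begin{equation}\label{lim}
P_\infty(x_F,p)=-\frac{Z_1(p)}{Z_0(p)}\,\tanh\frac{x_Fr(M+\Delta m_Q)}{\zeta},
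\end{equation}
and for all $p\ge0$ and $g\ge10$
\begin{equation}\label{err}
|P-P_\infty|\le C\left[\frac{\ln\ln g}{\ln g}+\frac{g^{\nu-1}}{\sqrt{Z_0(p)}}\right].
\end{equation}
Where this bound is small, the unpolarized cross-section is proportional to $Z_0(p)$ with the same
relative accuracy. The diffractive oscillations have been removed by the sum over unobserved states.

For $k_0>0$ and $k>0$ we have $W(k)>W(-k)$. Since $w$ decreases, $P_\infty$ is then negative at all
$p>0$. Expanding $w$ at small $p$ gives a linear rise,
\[
Z_1(p)=\pi p\int_0^\infty dk\,|w'(k)|\,[W(k)-W(-k)]+o(p).
\]
In the quasi-two-particle limit, taken after $s\to\infty$, Eq.~(\ref{lim}) becomes elementary:
\begin{equation}\label{elem}
P_\infty=-\tau\,\frac{\sinh(B_Uk_0)\sinh(B_Up)}
{\cosh(B_Uk_0)\cosh(B_Up)+\cos(\pi\Delta m_Q/M)} .
\end{equation}

Eq.~(\ref{lim}) holds at fixed $p$ for any ring profile with $|h(y)|\le Ce^{-c|y|}$, if $W$ is replaced by
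$|\hat h|^2$. Indeed, the estimate used for $k<k_1$ applies on every bounded interval of $k$, and the
interference term vanishes by the Riemann--Lebesgue lemma. No weight escapes to large $k$,
because Parseval's identity gives
\[
\frac{2\pi}{R}\int_0^\infty k\,dk\,(|A_+|^2+|A_-|^2)\to2\cosh2\epsilon\int_{-\infty}^\infty dk\,|\hat h|^2 .
\]
A nonlinear phase across the ring, or a constant phase of $U$, therefore changes only $W$.

\section{The plateau and the slope of the unpolarized cross-section}
We first find the slope of the spectrum. Let $l=|{\bf p}-{\bf k}|$ and
\begin{equation}
B_*=\min(B,B_U).
\end{equation}
The regions $k\le1$ and $l\le1$ give $Z_0\ge c\,w(p)$ and $Z_0\ge c\,e^{-B_Up}/(1+p)$.
For $0\le\beta<B_*$, the inequality $p\le k+l$ shows that $e^{\beta p}Z_0$ is bounded, and $Z_0$
itself is always bounded. Hence
\begin{equation}\label{slope}
\ln Z_0(p)=-B_*p+o(p).
\end{equation}

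We next find $P_{pl}=\lim_{p\to\infty}P_\infty$. Integrate (\ref{w}) between $l$ and $p$, and use
$p-l\le k\cos\phi$ and $|p-l|\le k$. For every $\delta>0$ this gives
\begin{equation}\label{tilt}
\frac{w(l)}{w(p)}\le C_\delta\,e^{Bk\cos\phi+\delta k},\qquad
\lim_{p\to\infty}\frac{w(l)}{w(p)}=e^{Bk\cos\phi}.
\end{equation}
If $B<B_U$, dominated convergence applies to $Z_0/w(p)$ and $Z_1/w(p)$. In terms of the modified Bessel
functions ${\cal I}_n$,
\begin{equation}\label{pl1}
P_{pl}=-\tau\,\frac{\int_{-\infty}^\infty dk\,W(k)\,{\cal I}_1(Bk)}
{\int_{-\infty}^\infty dk\,W(k)\,{\cal I}_0(Bk)},\qquad B<B_U .
\end{equation}

If $B\ge B_U$, fix any $\bar k>0$ and $0<\bar\phi<\pi/2$. We show that the region $\Omega$ where
$k\le\bar k$ or $|\phi|\ge\bar\phi$ carries a vanishing fraction of $Z_0$.

For $B=B_U$, the contribution of $\Omega$ is $O(w(p))$ by (\ref{tilt}) with small $\delta$. On the other hand
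$Z_0/w(p)\to\infty$ by Fatou's lemma, because $W(k){\cal I}_0(B_Uk)$ decreases only as $|k|^{-1/2}$.

For $B>B_U$, choose $\delta$ so that $w(l)\le Ce^{-(B_U+2\delta)l}$. At large $p$ we have
$l\ge p\sin\bar\phi$ in $\Omega$. The integrand there is at most
$C\exp(-B_Up-\delta p\sin\bar\phi-\delta|k-p|)$. Its integral is negligible compared with the lower bound
$c\,e^{-B_Up}/(1+p)$.

In both cases the weight concentrates at $k\to\infty$, $\phi\to0$. There the ratio of the integrands of
$Z_1$ and $Z_0$ tends to $\tanh(B_Uk_0)$, and we obtain
\begin{equation}\label{pl2}
P_{pl}=-\tanh\frac{2\pi\zeta\eta}{M}\,\tanh\frac{x_Fr(M+\Delta m_Q)}{\zeta},\qquad B\ge B_U .
\end{equation}
The estimate (\ref{old}) is the first-order term of (\ref{pl2}) in $r$ for $\Delta m_Q\ll M$. Its missing
coefficient is $\tanh(2\pi\zeta\eta/M)$. In both (\ref{pl1}) and (\ref{pl2}) the shape of $w$ has
dropped out.

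The two regimes can be combined. As $P_{pl}$ is odd in $k_0$, take $k_0>0$. The function $W$ is
symmetric about $k_0$. With $z=Bk_0$ and $t=\cos\phi$, the ratio in (\ref{pl1}) is therefore the average
of $t\tanh(zt)$ over $0<\phi<\pi/2$ with the weight
\[
\cosh(zt)\int_{-\infty}^\infty dq\,W(k_0+q)\cosh(Bqt).
\]
Concavity and monotonicity give $t^2\tanh z\le t\tanh(zt)\le\tanh z$. The weight increases with $t$, so by
Chebyshev's integral inequality the average of $t^2$ is at least its unweighted value $1/2$.
This proves (\ref{new}), with $\Gamma$ given by (\ref{pl1}) for $B<B_U$ and $\Gamma=1$ for $B\ge B_U$.
The value $1/2$ is approached as $B\to0$, so neither bound can be improved.

Now use $\tau\tanh z\le\tanh(\tau z)$ and the sum rule (\ref{sum}). All the model parameters cancel:
\begin{equation}\label{test}
|P_{pl}|\le\tanh\bigl(B_*\,|\langle p_\perp P\rangle|\bigr).
\end{equation}
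The plateau height, the slope and the moment can be measured in the same bin of $x_F$. To leading order in
$B_*k_0$ the relation is two-sided, with $P_{pl}/(B_*\langle p_\perp P\rangle)$ between $1/2$ and $1$.

It remains to find where the plateau ends. Let $B>0$ and define $p_{max}$ by
$e^{-B_*p_{max}}=\lambda^2$, that is,
\begin{equation}\label{pmax}
p_{max}=\left(1-\frac{\Delta m_Q}{M}\right)\frac{\ln g(s)}{B_*}.
\end{equation}
Fix $0<\delta<1$. For $p\le(1-\delta)p_{max}$, Eq.~(\ref{slope}) shows that the last term in
(\ref{err}) is bounded by a negative power of $g$.

For large $p$, Eq.~(\ref{core}) and the exponential decrease of $w$ give
\begin{equation}\label{tail}
T\ge\frac{c\lambda^2}{Rp^4},\qquad
\bigl\{\bigl||v_+|^2-|v_-|^2\bigr|\bigr\}\le\frac{C\lambda^2}{Rp^5}.
\end{equation}
The first inequality comes from the region $l\le1$, and the second from splitting the integral at $k=p/2$.
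If $p\ge(1+\delta)p_{max}$, then $R\le Cp$ and $\lambda^{-2}\le e^{B_*p/(1+\delta)}$. By (\ref{slope}),
$Z_0/T$ is then exponentially small in $p$, and so are the relative contributions of $u_\pm$ to (\ref{pol}).
Thus at large $s$, uniformly in the stated ranges,
\begin{equation}\label{window}
P=\begin{cases}
P_\infty(x_F,p)+O(\ln\ln s/\ln s),& p\le(1-\delta)p_{max},\\[1mm]
O(1/p),& p\ge(1+\delta)p_{max}.
\end{cases}
\end{equation}
The plateau ends where the power-like part of the spectrum overtakes the exponential part.

We have treated $r$ and $\Delta m_Q$ as independent. In \cite{tt} they are related by
$\Delta m_Q=\zeta/r-m_Q$, with $M=6m_Q\simeq2$ GeV and $\zeta\simeq2$. The condition $\Delta m_Q<M$
then means $r>0.17$ fm, the upper part of the range $0.1$--$0.2$ fm suggested there. At $r=0.2$ fm we have
$\tau\simeq\tanh(1.8x_F)$, so higher orders in the shift matter. As an illustration, take $x_F=0.6$ and
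$B=4$ GeV$^{-1}$. By (\ref{new}), a plateau of $-0.3$ then requires $k_0$ between about $0.10$ and $0.24$ GeV,
an ordinary hadronic scale. For these parameters $1-\Delta m_Q/M\simeq0.2$, so the asymptotic window
(\ref{pmax}) opens slowly.

\section{Comments on asymmetries in the power-law region}
The filtering mechanism has also been applied to the asymmetry $A_N$ in pion production. It was argued
that $A_N$ stays flat in the region where the spectrum falls as a power \cite{tt,tt3}. Our formulas apply to
$A_N$, up to a constant $SU(6)$ factor, when $\bm\sigma$ denotes the spin of the initial quark. They
give no asymptotically flat behavior in that region, whatever the origin of the power law in the model.

If the power law comes from $w$, then $B=0$ and (\ref{pl1}) gives $P_{pl}=0$.
If it comes from the point $b=0$ and $\nu<1$, the second line of (\ref{window}) applies.

Now let $\nu>1$ and $B>0$, so that production is central. Then $|\psi|\le\lambda e^{-(\nu-1)\rho}$ and
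$A_\pm=O(\lambda)$. For $k\ge k_1$ the series (\ref{pole}) is $O(\sqrt R\,e^{-\pi k})$, with
$\sqrt R\le C\lambda$. Hence (\ref{core}) holds for the whole of $F_n$. The estimates leading to
(\ref{tail}) then give $|P|\le C/p$ uniformly in energy, so no plateau develops for $\Delta m_Q>M$.
We do not treat the high-energy limit at the boundary $\Delta m_Q=M$.

The decrease does not depend on keeping the spin correlation down to $b=0$. Let the flip and non-flip
terms have different profiles, both regular at $\rho=0$ and admitting the rotation of contours. Expansion of
(\ref{cut0}) gives only odd powers of $1/k$, and expansion of (\ref{cut1}) only even powers. The leading
powers of the two amplitudes thus differ by at least one, and their relative interference is $O(1/k)$.
For example, a flip profile that vanishes at the origin changes the tail of the spectrum from $p^{-4}$ to
the $p^{-6}$ found in \cite{tt}, but the asymmetry still decreases. These statements are asymptotic and do
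not exclude a broad maximum.

\section*{Conclusion}
We have solved chiral quark filtering at the level of amplitudes, without a semiclassical
correspondence between $p_\perp$ and $b$ and without expanding in the shift. For peripheral production
the polarization has the energy-independent limit (\ref{lim}). It rises linearly with $p_\perp$ and,
if the spectrum is exponential, reaches the plateau (\ref{new}). The earlier estimate (\ref{old}) is the
lowest-order term in one regime of this result. The plateau extends up to the momentum (\ref{pmax}),
beyond which the polarization is $O(1/p_\perp)$.

The kernel (\ref{ker}) is an assumption and has not been derived from QCD. It contains a phase, without
which the polarization vanishes identically. The sign of this phase has to be taken from experiment.
We have made no fit to data and have not evaluated the constant in (\ref{err}), so the accuracy of the
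limiting formulas at fixed-target energies remains open. The representation (\ref{pole})--(\ref{cut1})
and the sum rule (\ref{sum}) are exact at finite energy.

Two consequences can be tested in forward $\Lambda$ production at high energies without knowing the
parameters. The plateau height should obey (\ref{test}), and the plateau should end where the unpolarized
spectrum changes from an exponential to a power.

\begin{thebibliography}{99}
\bibitem{data} G. Bunce et al., Phys. Rev. Lett. {\bf 36}, 1113 (1976);
L. Pondrom, Phys. Rep. {\bf 122}, 57 (1985);
B. Lundberg et al., Phys. Rev. D {\bf 40}, 3557 (1989).
\bibitem{lhc} ATLAS Collaboration, Phys. Rev. D {\bf 91}, 032004 (2015);
LHCb Collaboration, JHEP {\bf 09}, 082 (2024).
\bibitem{pqcd} G. L. Kane, J. Pumplin, W. Repko, Phys. Rev. Lett. {\bf 41}, 1689 (1978);
Y. Kanazawa, Y. Koike, Phys. Rev. D {\bf 64}, 034019 (2001).
\bibitem{ans} M. Anselmino, D. Boer, U. D'Alesio, F. Murgia, Phys. Rev. D {\bf 63}, 054029 (2001).
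\bibitem{bd} D. Boer, A. Dumitru, hep-ph/0212260.
\bibitem{semi} B. Andersson, G. Gustafson, G. Ingelman, Phys. Lett. B {\bf 85}, 417 (1979);
T. A. DeGrand, H. I. Miettinen, Phys. Rev. D {\bf 23}, 1227 (1981).
\bibitem{tt} S. M. Troshin, N. E. Tyurin, hep-ph/0501004.
\bibitem{tt2} S. M. Troshin, N. E. Tyurin, arXiv:0811.3862; arXiv:1608.07940.
\bibitem{tt3} S. M. Troshin, N. E. Tyurin, arXiv:1211.4341.
\bibitem{vol} S. A. Voloshin, nucl-th/0410089.
\bibitem{liu} F. Liu, Z. Tu, arXiv:2603.19581.
\bibitem{bur} M. Burkardt, hep-ph/0209179; Nucl. Phys. A {\bf 735}, 185 (2004).
\bibitem{rys} M. G. Ryskin, Sov. J. Nucl. Phys. {\bf 48}, 708 (1988).
\bibitem{kop} B. Z. Kopeliovich, I. K. Potashnikova, I. Schmidt, J. Soffer,
arXiv:0807.1449; arXiv:1109.2500.
\bibitem{ful} R. C. Fuller, Phys. Rev. C {\bf 12}, 1561 (1975);
M. S. Hussein, K. W. McVoy, Prog. Part. Nucl. Phys. {\bf 12}, 103 (1984).
\bibitem{ama} R. D. Amado, J.-P. Dedonder, F. Lenz, Phys. Rev. C {\bf 21}, 647 (1980).
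\bibitem{hill} E. J. Stephenson et al., J. Phys. Soc. Jpn. {\bf 55}, Suppl., 696 (1986).
For closed-form treatments of polarization in nuclear scattering see T. F. Hill, Ph.D. thesis,
University of Cape Town (1977).
\bibitem{web} B. R. Webber, Nucl. Phys. B {\bf 87}, 269 (1975).
\bibitem{mw} L. Mandel, E. Wolf, {\it Optical Coherence and Quantum Optics}
(Cambridge University Press, 1995), Ch.~5.
\bibitem{rho} V. Bartenev et al., Phys. Rev. Lett. {\bf 31}, 1367 (1973).
\bibitem{nist} F. W. J. Olver et al. (eds.), {\it NIST Handbook of Mathematical Functions}
(Cambridge University Press, 2010), Ch.~10.
\end{thebibliography}
\end{document}
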